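# Exact volume of hyperbolic arborescent links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsvietkova expressed the volume of a hyperbolic 2-bridge link through a root of a polynomial read from its diagram, and asked for an extension to other links. We give one for all hyperbolic arborescent links. For alternating algebraic diagrams we also determine which solution is geometric: it is the only one whose labels lie in prescribed half-planes and wind once around each vertex of the plumbing tree.

## 1. Introduction

The aim of this paper is to compute the volume of a hyperbolic arborescent link exactly, straight from a diagram. For 2-bridge links this was done by Tsvietkova [Ts], who asked whether the construction extends further. Arborescent links include all 2-bridge, pretzel and Montesinos links.

Two questions arise. The first is to find equations and a formula. For a diagram with $c$ crossings we give $c-3$ quadratic equations in $c-3$ unknowns, and tetrahedra whose shapes are ratios of diagram labels. The volume of **every hyperbolic arborescent link** is then a sum of dilogarithms of rational functions of one root of a polynomial of degree at most $2^{c-3}$ (Theorem 3.1 and Corollary 3.2).

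The second question is to recognize the geometric solution. In [Ts], and in Marché's later formula for 2-bridge knots [Ma], one takes the root of largest volume. We show that for **every alternating algebraic diagram** of a hyperbolic link, exactly one solution satisfies explicit sign and winding conditions, and that this solution is geometric (Theorems 4.4 and 6.1). No other solution has to be examined. For a large subfamily, our tetrahedra form a geometric triangulation (Proposition 5.1).

For 2-bridge links, the geometric solution is recognized by the positivity of the Sakuma–Weeks tetrahedra [SW, GF]; see also [Ch]. Guéritaud [G1] found the canonical decompositions of certain arborescent links. Futer and Guéritaud [FG] gave angled decompositions of all hyperbolic ones, but report that for some of these the volume has no critical point. For general links, the volume of a given parabolic representation can be computed from a diagram [IK], and such representations can be listed by elimination [CKKY]. Ge [Ge] has announced that geometric triangulations always exist. These results give no rule for selecting the geometric solution. Half-plane conditions on labels of alternating diagrams go back to observations of Thistlethwaite and Tsvietkova [TT].

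For non-alternating diagrams we still select the root by its volume. We do not treat links that are not arborescent.

## 2. Labels of an algebraic diagram

Number the ends NW, SW, SE, NE of a tangle by $1,2,3,4$. Write $T_1+T_2$ for the horizontal sum and $T_1*T_2$ for the vertical sum. An *algebraic diagram* $D$ is the numerator closure of $R_1+R_2$, where $R_1,R_2$ are built from single crossings by these operations. A link is *arborescent* if it has such a diagram. The *subtangles* of $D$ are its $c$ crossings and the $c-2$ sums formed in building $R_1$ and $R_2$. A crossing is *positive* if its overpass joins the ends 2 and 4.

A *labelling* assigns complex numbers $w,w',b$, with $ww'\ne0$, to every subtangle, subject to the following rules.

- **(L1)** $w+w'=b(1-b)$.
- **(L2)** $b=0$ for a positive crossing, and $b=1$ for a negative one.
- **(L3)** For $T=T_1+T_2$ we have $w=w_1=w_2=b_1b_2+b(1-b_1-b_2)$. For $T=T_1*T_2$ the same holds with $w'$ in place of $w$.
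- **(L4)** For the closing pair $R_1,R_2$ we have $w_1=w_2$ and $b_1+b_2=1$.

Up to sign, $w,w'$ and $b$ are intercusp and edge labels in the sense of [TT]. Rule (L1) is the Markoff equation in the form used in [ASWY].

All representations below are in $SL_2(\mathbb C)$ and send meridians to parabolics of trace 2. For a subtangle, let $g_1,\dots,g_4$ be the images of the meridians at its ends, based above the diagram, with $g_1g_2g_3g_4=1$. A representation is *non-degenerate* if, for every subtangle, $g_1$ commutes with neither $g_2$ nor $g_4$.

**Proposition 2.1.** *Labellings correspond bijectively to conjugacy classes of non-degenerate representations.*

**Proof.** For a given subtangle, conjugate so that
$$g_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&0\\-1/w&1\end{pmatrix},\qquad g_4=I+\frac1{w'}\begin{pmatrix}-b&b^2\\-1&b\end{pmatrix}.$$
The condition $\operatorname{tr}(g_4g_1g_2)=2$ is (L1). The fixed points of $g_1,\dots,g_4$ are $\infty,\ 0,\ w/(1-b),\ b$. The curves $g_1g_2,\ g_4g_1,\ g_2g_4,\ g_1g_3$ have slopes $\infty,0,1,-1$ and traces
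$$2-\frac1w,\qquad 2-\frac1{w'},\qquad 2-\frac{b^2}{ww'},\qquad 2-\frac{(1-b)^2}{ww'}.$$
These traces determine the labels. So turning a tangle over, which preserves every slope, preserves its labels. Reflecting it in the SW–NE line exchanges $w$ and $w'$ and preserves $b$.

The relation at a crossing is $g_4=g_2^{-1}$ or $g_3=g_1^{-1}$, which is (L2). Put
$$N=\begin{pmatrix}0&-w\\1&-1\end{pmatrix},\qquad \Phi_b=bI+N.$$
Then $\det\Phi_b=-w'$, and $\Phi_b$ conjugates $(g_1,g_2)$ to $(g_4^{-1},g_3^{-1})$. Representations of $T_1$ and $T_2$ glue horizontally exactly when $w_1=w_2$, and then in only one way. The matrices multiply:
$$\Phi_{b_1}\Phi_{b_2}=(b_1b_2-w)I+(b_1+b_2-1)N.$$
This is proportional to $\Phi_b$ exactly when (L3) holds, and is scalar exactly when (L4) holds. Vertical sums follow by reflection. $\Box$

Put $s=1-2b$. Then (L1) reads $s^2=1-4w-4w'$, and for a horizontal sum
$$s=\frac{s_1s_2+1-4w}{s_1+s_2},\qquad w_1'w_2'=-(1-b_1-b_2)^2w'.\tag{1}$$

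Call $D$ *reduced* if no subtangle, and no complement of a subtangle, is isotopic to a crossingless tangle. An algebraic diagram of a hyperbolic link with the fewest crossings is reduced. Otherwise, deleting the superfluous crossings would give a connected sum or split union of smaller algebraic diagrams, one of which represents the link.

**Lemma 2.2.** *Let $D$ be a reduced algebraic diagram of a hyperbolic link $L$ that is not 2-bridge. Then the holonomy is non-degenerate.*

**Proof.** A sum of tangles glues their double branched covers along an annulus. By induction, using that $D$ is reduced, each side of each subtangle sphere is rational or has incompressible boundary. If the sphere is incompressible, its group injects, so $g_1$ commutes with neither $g_2$ nor $g_4$.

Otherwise one side is rational, and its group has image $H$ generated by two meridians. If $H$ is free of rank two, the same conclusion holds, because the slope of that side is neither $0$ nor $\infty$. If $H$ is neither free of rank two nor abelian, it is a hyperbolic 2-bridge link group and its generators are meridians [Ad, AOPSY]. The resulting finite cover of $S^3\setminus L$ then extends to an unbranched cover of $S^3$. So $L$ is 2-bridge, which is excluded.

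Thus on each sphere either the conclusion holds or all the $g_j$ commute. The three spheres of a sum share a curve of slope $0$ or $\infty$, whose trace is 2 exactly in the second case. So if the second case occurs once, it occurs everywhere, and the link group is abelian. This is impossible. $\Box$

For 2-bridge links we use the standard alternating diagram, for which Proposition 5.1 will give non-degeneracy.

## 3. Shapes of ideal tetrahedra and the volume

Let $\mathcal B(z)=\operatorname{Im}\operatorname{Li}_2(z)+\arg(1-z)\log|z|$ be the signed volume of the ideal tetrahedron of shape $z$, with $\mathcal B=0$ at $0,1,\infty$. For a sum $T$ of $T_1$ and $T_2$, put $W_T=b_1b_2+b(1-b_1-b_2)$. Let $\epsilon_T=1$ if the sum is horizontal and $\epsilon_T=-1$ if it is vertical.

**Theorem 3.1.** *Let $L$ be a hyperbolic arborescent link, with a diagram chosen as in Section 2. Then $\operatorname{vol}(S^3\setminus L)$ is the maximum over all labellings of*
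$$V=2\,\mathcal B\!\left(\frac{b(R_1)\,b(R_2)}{w(R_1)}\right)+2\sum_{\text{sums }T}\epsilon_T\left[\mathcal B\!\left(\frac{b_1}{b}\right)+\mathcal B\!\left(\frac{b_2}{b}\right)+\mathcal B\!\left(\frac{b_1b_2}{W_T}\right)\right].$$
*The maximum is attained only at the holonomy, suitably oriented.*

**Proof.** Mark a point on each edge of $D$, and draw the boundary of each subtangle as a quadrilateral through marked points. This divides the sphere into one quadrilateral around each crossing and two triangles for each sum.

In the ball above the diagram, span every quadrilateral by two triangles meeting along its SW–NE diagonal. The ball splits into a triangular prism for each sum and a *closing tetrahedron* between $R_1$ and $R_2$. (The prisms are halves of the solid tori of [FG].) Treat the lower ball as the upper ball of the diagram turned over.

The two balls are glued along the triangles in the sphere, as in Menasco's decomposition [M1]. At a crossing, two opposite corners of the quadrilateral go to the same ideal point, so its two triangles are degenerate or cancel. The two balls therefore give a fundamental cycle. They contribute equally to the volume of a representation, since turning over preserves labels.

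For a horizontal sum, the northern and southern vertices of the prism are
$$A_0=\infty,\quad A_1=b_1,\quad A_2=b;\qquad B_0=0,\quad B_1=\frac{w}{1-b_1},\quad B_2=\frac{w}{1-b}.$$
The prism consists of the coherently oriented tetrahedra
$$[B_0,A_0,A_1,A_2],\qquad [B_1,A_1,A_2,B_0],\qquad [B_2,A_2,B_0,B_1].$$
Apply $I$, $\Phi_{b_1}^{-1}$ and $\Phi_b^{-1}$ respectively. We get $[0,\infty,b_1,b]$, $[0,\infty,b_2,w/b_1]$ and $[0,\infty,w/b,w/b_2]$, with shapes $b_1/b$, $b_1b_2/w$ and $b_2/b$. No ratio is $0/0$, since $w\neq0$.

The closing tetrahedron is the middle one in the case $A_2=A_0$. A vertical sum is the reflection of a horizontal one, which reverses orientation. So $V$ is the volume of the representation.

By [FK], the volume of a representation is at most the hyperbolic volume, with equality only at the oriented holonomy. The holonomy is a labelling, by Section 2. $\Box$

After (L2) and (L4) there are $n=c-3$ unknown labels $b$. There is one for each subtangle circle that has more than one crossing on both sides. Such a circle lies between two sums $T,T'$, and the remaining rules give one quadratic equation for it:
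$$W_T=W_{T'}\ \text{ if }\epsilon_T=\epsilon_{T'},\qquad W_T+W_{T'}=b(1-b)\ \text{ otherwise}.\tag{2}$$

**Corollary 3.2.** *The diagram yields a polynomial $P\in\mathbb Z[\theta]$ of degree at most $2^{c-3}$, and rational functions of $\theta$ for all labels, such that the volume is the largest value of $V$ at a root of $P$.*

**Proof.** This is a standard elimination. Write (2) as $f_j(b_1,\dots,b_n)=0$ for $1\le j\le n$. Form the resultant of the polynomials $f_j-\varepsilon b_j^2$ and $\eta_0+\sum\eta_jb_j$. Take its lowest non-zero coefficient in $\varepsilon$, and discard repeated factors and factors free of $\eta_0$.

By [Ca], what remains is a constant times $G=\prod_\beta(\eta_0+\sum\eta_j\beta_j)$. Here $\beta$ runs over at most $2^n$ solutions of (2), including all isolated ones. The holonomy is isolated, by local rigidity.

Choose $k\in\mathbb Z^n$ so that $G(\theta,-k)$ has simple roots. At each root,
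$$b_j=\frac{\partial_{\eta_j}G}{\partial_{\eta_0}G}(\theta,-k).$$
Remove the roots at which some $w$ or $w'$ vanishes, and clear denominators to obtain $P$. $\Box$

## 4. The positive solution

From now on $D$ is alternating. Passing to the mirror image, we may assume that all crossings are positive. Every subtangle and every complement has a positive finite Conway fraction, so $D$ is reduced.

Merge adjacent sums of the same kind into a single vertex. This gives the plumbing tree $\Gamma$ of [BS], whose vertices are alternately horizontal and vertical. The *items* at a vertex $v$ are its $e_v$ crossings and its $d_v$ branches, where $d_v$ is the degree. We call $e_v$ the *weight*. Always
$$e_v+d_v\ge3.$$
By [M2], the link is hyperbolic exactly when $\Gamma$ has at least two vertices, which we assume. Flypes move crossings past branches and do not change the labels on the edges of $\Gamma$.

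In this section we allow real weights $e_v\geq0$ with $e_v+d_v\ge3$. A *weak solution* consists of:

- numbers $\ell_v=\lambda_v+i\xi_v$ with $\lambda_v\ge0$, $0\le\xi_v\le\pi/2$ and $x_v:=2\cosh\ell_v\ne0$;
- for each directed edge $(v,u)$, numbers $s_{vu}$ and $\tau_{vu}=p_{vu}+iq_{vu}$ with $0\le q_{vu}\le\pi$.

They must satisfy
$$s_{uv}=-\overline{s_{vu}},\qquad \sinh\tau_{vu}=\tfrac i2\,\bar x_u\tanh\ell_v,\qquad \cosh\tau_{vu}=\tfrac i2\,\bar x_u\,s_{vu},\tag{3}$$
$$e_v\ell_v+\sum_u\tau_{vu}=\pi i,\qquad\text{and also}\quad e_v+\sum_u\frac1{s_{vu}}=0\ \text{ if }\ell_v=0.\tag{4}$$
The last equation is the limiting form of the one before it. So a limit of weak solutions in which every $x_v$ stays finite and non-zero is a weak solution.

A vertex is *interior* if $x_v$ lies in the open first quadrant. A weak solution is *positive* if all vertices are interior.

For the actual weights, a positive solution defines a labelling. Let $U$ be a sum of some, but not all, items at a horizontal vertex $v$. Define $\tau(U)$ by adding $\ell_v$ for each crossing and $\tau_{vu}$ for each branch. Define $y(U)$ by $\sinh\tau(U)=\frac i2y(U)\tanh\ell_v$, and put
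$$w=x_v^{-2},\qquad w'=y(U)^{-2},\qquad s=\tanh\ell_v\coth\tau(U).$$
At a vertical vertex the same expressions define $\bar w'$, $\bar w$ and $\bar s$. The first equation of (1) becomes the addition formula for $\coth$.

Conversely, suppose that a labelling has $\operatorname{Im}w<0<\operatorname{Im}w'$ on every edge of $\Gamma$. It determines $\ell_v$ and $\tau_{vu}$ satisfying (3), and satisfying (4) modulo $\pi i$. Thus **a labelling is positive when it has these signs and $e_v\xi_v+\sum_uq_{vu}=\pi$ at every vertex.**

From (3) we obtain
$$x_u\cosh\tau_{uv}=\overline{x_v\cosh\tau_{vu}},\qquad \cosh\tau_{uv}=-i\,\overline{\sinh\ell_v\coth\tau_{vu}}\quad(\ell_v\ne0).\tag{5}$$
Note that $\coth(p+iq)$ is a positive multiple of $\sinh2p-i\sin2q$.

For $0<q<\pi$ put
$$h(p+iq)=\tanh p\cot q=\cot\arg\sinh(p+iq),$$
so that $h(\pi i-\tau)=h(\tau)$. Let $\alpha_v=\arg x_v$ and $\psi_v=\arg\tanh\ell_v$. At an interior vertex all $q_{vu}$ lie in $(0,\pi)$, and
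$$h(\tau_{vu})=\tan(\alpha_u-\psi_v)\in[-\tan\psi_v,\ \cot\psi_v],\qquad h(\ell_v)=\cot(\alpha_v+\psi_v).\tag{6}$$
If $0<e\xi_v\le\pi/2$, then $h(e\ell_v)$ lies strictly inside the same interval, because
$$0\le h(e\ell_v)<\frac{\lambda_v}{\xi_v}<\frac{\sinh 2\lambda_v}{\sin2\xi_v}=\cot\psi_v .$$

**Lemma 4.1.** *Let $A>0$ and $k\ge2$, and let $\tau_1,\dots,\tau_k$ have positive imaginary parts with sum $q\le\pi/2$. If all $h(\tau_j)\le A$, then $h(\sum\tau_j)<A$. If all $h(\tau_j)\ge-A$, then $h(\sum\tau_j)>-A$.*

**Proof.** The first claim is clear if $q=\pi/2$ or $A\tan q\ge1$. Otherwise the hypothesis says $p_j\le\operatorname{artanh}(A\tan q_j)$. The right side is strictly convex in $q_j$ and vanishes at 0, so it is strictly superadditive. The second claim is symmetric. $\Box$

Several arguments below end by producing an *endless path*: an infinite path without backtracking in the finite tree $\Gamma$. Call a vertex *imaginary* if $x_v\in i\mathbb R$, *short* if $0<x_v\le2$, and *long* if $x_v>2$. Short and long vertices are *real*.

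**Lemma 4.2.** *(i) Every weak solution is positive.*

*(ii) Drop (4) at one leaf $o$, with neighbor $t$. Suppose that $t$ is interior or long and that $o$ is not imaginary. If $t$ or $o$ is long, then $\operatorname{Re}s_{to}<0$. All vertices other than $t,o$ are interior, unless $x_t$, $x_o$ and $s_{to}$ are all real.*

**Proof.** We prove (i) in four steps.

(a) *If $u$ is interior and $q_{uv}\ge\pi/2$, then $v$ is interior.* The number $\pi i-\tau_{uv}$ is the sum of the other terms in (4) at $u$. Either $e_u>0$, or there are at least two such terms. By (6) and Lemma 4.1, $-\tan\psi_u<h(\tau_{uv})<\cot\psi_u$. This means $0<\alpha_v<\pi/2$.

(b) *No vertex is imaginary.* Suppose $\ell_v=\lambda+\pi i/2$. Since $e_v+d_v\ge3$, some edge has $q_{vu}<\pi/2$. By (3), $p_{vu}\ge0$, with equality exactly when $u$ is real. By (5),
$$\cosh\tau_{uv}=-\cosh\lambda\ \overline{\coth\tau_{vu}}.$$
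If $p_{vu}>0$, then $q_{uv}>\pi/2$, so $u$ is imaginary by (a).

If $p_{vu}=0$, then $q_{uv}=\pi/2$ and $p_{uv}<0$. Now (3) gives $i\cosh p_{uv}=\sinh\lambda\tanh\ell_u$, so $\ell_u=i\xi$ with $\xi>0$. By (4), some other edge has $p_{uv'}>0$. Since $\sinh\tau_{uv'}=-\frac12\bar x_{v'}\tan\xi$, we get $q_{uv'}\ge\pi/2$, and (4) forces equality. Hence $v'$ is imaginary, and (5) gives $q_{v'u}>\pi/2$.

In both cases we leave an imaginary vertex by an edge with $q<\pi/2$ and enter another by an edge with $q>\pi/2$ there. Repeating gives an endless path.

(c) *A short vertex $v$ has weight 0 and only real neighbors $u$, and every $\cosh\tau_{uv}$ is real.*

First let $\ell_v=i\xi\ne0$. By (3) and (b), no $p_{vu}$ vanishes, so some $p_{vu}>0$ by (4). Then $q_{uv}>\pi/2$ by (5), so $u$ is real. Hence $\sinh\tau_{vu}<0$ and $q_{vu}=\pi$. By (4), $e_v=0$ and all other $q_{vu'}$ vanish, so all neighbors are real.

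Next let $\ell_v=0$. Then one $\tau_{vu}$ equals $\pi i$ and the others vanish. As $\cosh\tau_{uv}=-2/x_u$, the vertex $u$ is real by (a) and (b). The real part of the last equation in (4) is
$$e_v+\tfrac12\sum_{u'\ne u}\operatorname{Im}x_{u'}=0,$$
which gives the same conclusion. In both cases every $\cosh\tau_{vu}$ is real, and (5) finishes the step.

(d) Let $v$ be long, and write $\tau_{vu}=p+iq$. By (3), $0<q<\pi$ and $\sinh p\cos q\ge0$, with equality exactly when $u$ is real. By (5), $\cosh\tau_{uv}$ is a positive multiple of $\sin2q-i\sinh2p$. Consequently:

- if $u$ is interior, then (a) gives $q<\pi/2$, and so $p>0$;
- if $u$ is short, then $p=0$ by (c);
- if $u$ is long, then $p_{uv}$ has the sign of $-p$.

By (4), a long vertex with positive weight, or with an edge having $p>0$, also has an edge with $p<0$. That edge enters another long vertex with $p>0$, giving an endless path. So every real vertex has weight 0 and only real neighbors. Since $\Gamma$ is connected and its leaves have positive weight, there are no real vertices. This proves (i).

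For (ii), steps (a)–(c) hold at all vertices other than $o$, because $t$ is neither imaginary nor short. The path in (d) can now end, but only along $(t,o)$, with $t$ long and $p_{to}<0$. If there is a real vertex other than $o$, one farthest from $o$ starts such a path. So $\operatorname{Re}s_{to}<0$ when $t$ is long. If $t$ is interior and $o$ is long, the first case of (d) gives $p_{ot}>0$, and again $\operatorname{Re}s_{to}<0$.

Finally, a path starting at a vertex other than $t$ enters $t$ from a long vertex $u$ with $p_{tu}>0$. This forces $q_{tu}=\pi/2$. Also $p_{to}<0$ gives $q_{to}\ge\pi/2$, so $q_{to}=\pi/2$ by (4). Then $x_t$, $x_o$ and $s_{to}$ are real. $\Box$

**Lemma 4.3.** *Along a sequence of positive solutions with bounded weights, no $x_v$ tends to $0$ or $\infty$.*

**Proof.** Pass to a subsequence along which all quantities below have finite or infinite limits.

Suppose that some $x_v\to0$. Call $(v,u)$ *steep* if $x_v\to0$ and $x_v/x_u\to0$. A steep edge exists. Otherwise all $x_v\to0$; at a leaf $v$ we have $e_v\ge2$ and $\ell_v\to\pi i/2$, so $\tau_{vu}\to0$, and $(u,v)$ is steep by (3).

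On a steep edge, $p_{vu}\to\pm\infty$. By (5), $\tau_{uv}\to\pi i$ for the plus sign and $\tau_{uv}\to0$ for the minus sign. By (4), a vertex with a steep edge of minus sign also has one of plus sign.

Take a steep edge $(v,u)$ of plus sign, and put $\tau^*=\pi i-\tau_{uv}\to0$. Then
$$|\sinh\tau^*|=|\sinh\ell_u|\,|x_v/x_u|.$$
So $u$ is not a leaf, since there $\tau^*=e_u\ell_u$.

The other terms of (4) at $u$ add up to $\tau^*$ and have small imaginary parts. By (6) they all satisfy $p\ge-2q$ if $\psi_u\le\pi/4$, and all satisfy $p\le2q$ otherwise. Hence each is $O(|\tau^*|)$. For another neighbor $v'$ of $u$, this gives $x_{v'}=O(x_v)$ and $\tau_{uv'}\to0$. Thus $(v',u)$ is steep of minus sign, and we obtain an endless path.

It follows that all $\tanh\ell_v$ are bounded. Call $v$ *large* if $x_v\to\infty$. By (3), $p_{vu}$ is unbounded only if $u$ is large. If both ends are large, then $p_{vu}$ and $p_{uv}$ tend to opposite infinities.

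Suppose a large vertex has positive limiting weight, or has an edge with $p\to+\infty$. By (4) it has an edge with $p\to-\infty$, and this starts an endless path. So a large vertex $v$ has no large neighbors and has $e_v\to0$. In particular $d_v\ge3$.

Now (3) gives $\tau_{vu}\to\pi i/2\pm\bar\ell_u$, where $\ell_u$ denotes the limiting value. Some edge has limiting $q_{vu}<\pi/2$, so its sign is plus and $\xi_u>0$. Then $s_{uv}\to-\tanh\ell_u\neq0$, that is, $p_{uv}\to-\infty$.

Another edge at $u$ therefore has $p_{uv'}\to+\infty$. The vertex $v'$ is large, and $s_{v'u}\to-\tanh\bar\ell_u$, so $q_{v'u}\to\pi/2+\xi_u$. Once more we obtain an endless path. $\Box$

**Theorem 4.4.** *There is exactly one positive solution.*

**Proof.** Replace each weight $e_v$ by $e_v+a$, with $a\ge0$. Conjugate the unknowns at vertical vertices. The positive solutions are then the zeros of a square holomorphic system on an open set. Its equations are $s^2=1-4w-4w'$ for each edge, $\tanh\ell_v\coth\tau_{vu}=s_{vu}$ for each directed edge, and (4).

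By Lemmas 4.2 and 4.3, the zero set over a compact interval of $a$ is compact. So the number of zeros is finite and, counted with multiplicity, is independent of $a$.

Let $a$ be large. Then $\xi_v<\pi/a$, so $|\tanh\ell_v|\le1$ and $|p_{vu}|\le\lambda_u+1$. Applying (4) where $\lambda_v$ is largest gives $\ell_v=O(1/a)$ for all $v$.

Each $\tau_{vu}$ is now $O(\ell_v)$ or $\pi i+O(\ell_v)$. In the second case (4) would give $(a+O(1))\ell_v=0$, which is impossible. So the system takes the form
$$\ell_v=\frac{\pi i}{e_v+a+id_v+O(\max_u|\ell_u|^2)}.$$
The right side is a contraction near 0. Its unique fixed point is a simple zero and has $\lambda_v,\xi_v>0$. $\Box$

The proof also shows how to find this solution: follow one non-singular path from large $a$ to $a=0$.

We return to integer weights, and put $\gamma(U)=-\arg y(U)$.

**Lemma 4.5.** *At the positive solution, let $U$ be a sum of items at $v$ such that neither $U$ nor the complementary sum is a single crossing. Then $0<\gamma(U)<\pi/2-\alpha_v$.*

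**Proof.** Call an edge *wide* if $\alpha_u+\alpha_v\ge\pi/2$. By (6), this means $h(\tau_{vu})\ge h(\ell_v)$.

Suppose a wide edge has $q_{vu},q_{uv}<\pi/2$. By (3), $\alpha_u-\pi<\arg s_{vu}<-\alpha_v$. The three terms on the left of
$$s_{vu}^2+4x_v^{-2}+4\bar x_u^{-2}=1$$
then lie in the convex sector $2\alpha_u\le\arg\le2\pi-2\alpha_v$. This sector does not contain 1, a contradiction.

So a wide edge has an end $v$ with $q_{vu}\ge\pi/2$. Lemma 4.1, applied to the other items at $v$, gives another wide edge with $q_{vu'}<\pi/2$. This starts an endless path, so no edge is wide.

Thus $-\tan\psi_v<h\le h(\ell_v)$ for every item, with equality only for crossings. One of $U$ and its complement has $q\le\pi/2$, and both have the same $h$. Lemma 4.1 gives $-\tan\psi_v<h(\tau(U))<h(\ell_v)$, which is the claim. $\Box$

## 5. Geometric triangulations

A *fork* is a pair of leaves of weight 2 that are consecutive branches at a vertex of degree at least 3.

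**Proposition 5.1.** *Suppose that $\Gamma$ has no fork, all degrees are at most 3, and at most one weight is zero. Then, after flypes and for a suitable order of summation, the non-degenerate tetrahedra of Theorem 3.1 at the positive solution form a geometric triangulation of $S^3\setminus L$.*

**Proof.** Let $R_1,R_2$ be the two sides of an edge of $\Gamma$, chosen to contain the vertex of weight zero if there is one. At each vertex, sum the branches first and then add the crossings one at a time.

Contract the diagonal at each crossing. This turns the boundary of the upper ball into that of Menasco's polyhedron, with bigons collapsed and faces triangulated. Start from the closing tetrahedron and work down through the sums. According as a sum has zero, one or two crossings as summands, we attach a prism along a quadrilateral, one tetrahedron along a triangle, or nothing. So the surviving tetrahedra triangulate the polyhedron, and the two polyhedra give an ideal triangulation of $S^3\setminus L$.

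We show that all shapes have positive imaginary part. Reflection and conjugation reduce vertical sums to horizontal ones. The closing tetrahedron, and the tetrahedron of the sum of $T_1$ with a crossing, have shape $1+w_1'/w_1$. This lies in the upper half-plane by Lemma 4.5.

Now let $T=T_1+T_2$ be a sum of two branches at $v$. Write $x=x_v$ and $\alpha=\alpha_v$, and let $y,y_j,\gamma,\gamma_j$ refer to $T,T_j$. The addition formulas for $\sinh$ give
$$1-b_1-b_2=-\frac{iy}{y_1y_2},\qquad y(U')=b(U)\,x\,y(U)\quad\text{if }U=U'+\text{crossing}.\tag{7}$$
Each $T_j$ is a vertical sum ending with a crossing. Put $z_j=b_jxy_j$ and $\zeta_j=\arg z_j$. The vertical form of (7) and Lemma 4.5 give
$$0<\zeta_j\le\pi/2-\gamma_j,$$
with equality only for a leaf of weight 2.

So $\rho_j=b_jx$ has argument $\omega_j=\zeta_j+\gamma_j\in(0,\pi/2]$. There is no fork, so $\omega_1+\omega_2<\pi$. Hence the shape $b_1b_2/w=\rho_1\rho_2$ lies in the upper half-plane.

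For the shape $b_1/b$, rule (L3) and (7) give
$$1-\frac b{b_1}=\frac{ixy_2}{yz_1},\qquad \frac{b_1}b=\frac{-ixy}{y_1y_2\,(\rho_1^{-1}-\rho_2)}.$$
Let $E=\alpha+\gamma-\gamma_2-\zeta_1$, which is less than $\pi/2$. If $E>-\pi/2$, the first identity gives $\operatorname{Im}(b_1/b)>0$.

Suppose $E\le-\pi/2$. The argument of $\rho_1^{-1}-\rho_2$ lies between $\omega_2-\pi$ and $-\omega_1$. By the second identity, $\arg(b_1/b)$ lies between
$$2\alpha+2\gamma_1-E-\tfrac\pi2>0\qquad\text{and}\qquad\tfrac\pi2+\alpha+\gamma_1-\gamma-\zeta_2<\pi.$$
The same argument applies to $b_2/b$.

The shapes come from a representation, so the angle sum around each edge is a positive multiple of $2\pi$. There are as many edges as tetrahedra, so every sum equals $2\pi$. The meridians are parabolic, so the structure is complete. $\Box$

## 6. The geometric solution

**Theorem 6.1.** *For every alternating algebraic diagram of a hyperbolic link, the positive solution is the holonomy of the complete hyperbolic structure. In particular, the volume is the value of $|V|$ at this solution.*

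Here we do not distinguish the holonomy from its complex conjugate. We use induction on the number $m$ of leaves of $\Gamma$. Proposition 5.1 covers $m=2$, and $m=3$ when there is no fork. For $m\ge3$ the double branched cover is not a lens space, so Lemma 2.2 applies.

**Lemma 6.2.** *The inductive step holds if $\Gamma$ has a fork.*

**Proof.** We may take the fork at a horizontal vertex $v$. After flypes, $D$ is the closure of $T+(C_1+C_2)$, where each $C_j$ is a vertical sum of two crossings.

The tangle $C_1+C_2$ consists of two vertical strands and a circle parallel to the curve of slope 1. Twisting along the circle and deleting it gives the rational tangles $E_k$ of slope $k/(k+1)$, for odd $k$. The closure of $T+E_k$ has a tree with $m-1$ leaves, so its holonomy is positive.

By Thurston's Dehn filling theorem [Th], a subsequence of these labellings of $T$ converges to that of the holonomy of $L$. In the limit, (3) and (4) hold in $T$ and at $v$, with $E_k$ counted as one branch.

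Let $x,y,b$ be the limits of $x_v$, $y(E_k)$ and $b(E_k)$. By Lemma 4.5,
$$\arg x\ge0\ge\arg y,\qquad \arg x-\arg y\le\pi/2.$$
By (7), $b(E_k)\,x_v\,y(E_k)$ equals $2\cosh\ell$ at the leaf of weight $k$, where $\xi<\pi/k$. Hence $b\ne0$.

For $C_j$ the rules give $w_j'=b_j$ and $w=-b_j^2$. If $b_1=-b_2$, then $b=0$. So $b_1=b_2=\pm i/x$, and (1) gives $y^2=(x\mp2i)^2$. The inequalities above force
$$b_j=i/x,\qquad y=x-2i,\qquad \operatorname{Re}x>0,\qquad b=2/(xy).$$
Thus $y_j^2=-ix$ lies in the lower half-plane, and both leaves are interior.

Define $\tau_j$ at $v$ by (3). Then $\cosh\tau_j=\frac i2(y_j-2/y_j)$ has positive real part, so $0\le\operatorname{Im}\tau_j<\pi/2$. Substitution gives
$$\sinh2\tau_j=\tfrac i2y\tanh\ell_v,\qquad \cosh2\tau_j=\tfrac i2y(1-2b).$$
Hence $\tau_1+\tau_2=\lim\tau(E_k)$, and (4) holds at $v$. If $\ell_v=0$, its last part holds because (1) then makes $1/s$ additive.

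At the two leaves, (4) holds modulo $\pi i$, and the left side has imaginary part in $(0,2\pi)$. So it holds exactly. The holonomy is a weak solution, and it is positive by Lemma 4.2. $\Box$

Now assume that $m\ge4$ and there is no fork. Some vertex has two consecutive branches that are paths. After flypes, let $T'$ be their sum, $T$ the complementary tangle, and $S$ the 4-punctured sphere between them. Each side has between 2 and $m-2$ leaves. Neither side is rational, so $S$ is incompressible.

**Lemma 6.3.** *Both $T$ and $T'$ are acylindrical.*

**Proof.** We treat $T$; the argument for $T'$ is the same. Since $L$ is hyperbolic, an essential annulus has a boundary curve $\beta$ that is not peripheral in $S$. The parity of linking numbers shows that $\beta$ is not parallel to a meridian.

If both ends of the annulus are on $S$, it forms a torus with an annulus in $S$. This torus bounds a solid torus or a cusp neighborhood. In the first case $\beta$ is a longitude, since it bounds a disk in $S^3$ outside the solid torus, and the annulus is inessential. So in all remaining cases $\beta$ is parallel in $T$ to a closed component of the link.

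Removing outer crossings, we may assume that $T$ is a sum of at least two branches. Closing $T$ by the rational tangle in which $\beta$ bounds a disk gives a split link. The numerator and denominator closures are not split [M2]. So the slope of $\beta$ is neither $0$ nor $\infty$.

The annulus from $\beta$ to the closed component lifts to a non-separating, hence essential, annulus in the double branched cover of $T$. This cover is a graph manifold. The lift of $\beta$ is not a fiber of its outermost Seifert piece, so that piece contains a horizontal annulus. Its base is therefore a disk with two cone points of order 2. This gives a fork, a contradiction. $\Box$

We recall some facts about the quasi-Fuchsian space $\mathcal{QF}$ of $S$. Its groups are commensurable with punctured torus groups. The curve of slope $r$ has trace $2-\phi(r)^2$, where $\phi$ is the Markoff map [ASWY]. Put $x=\phi(\infty)$ and $y=\phi(0)$, so $w=x^{-2}$ and $w'=y^{-2}$.

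The conformal boundaries give coordinates $(\nu_-,\nu_+)\in\mathbb D\times\mathbb D$. Here $\mathbb D$ is the unit disk and $\partial\mathbb D$ is the circle of slopes. Let $I_+$ and $I_-$ be the open arcs of positive and negative slopes. A non-Fuchsian group has two distinct bending slopes $r_-,r_+$.

- **(K1)** [KS] The map $(r_-,r_+)$ is continuous and open, and $\phi(r_\pm)^2>4$ when $r_\pm$ is rational. For fixed $x>2$, the groups with $r_-=\infty$ form a disk foliated by the arcs $r_+=r$. Each arc ends at the Fuchsian group minimizing the length of $r$ among those with this $x$. These disks and the Fuchsian groups together form an open subset of the half-space of lengths, twists and non-negative bending angles. The same holds for slope 0, and with the ends exchanged.
- **(K2)** [G2] If $r_\pm$ are irrational, the interior of the convex core of the punctured torus group is triangulated by positively oriented ideal tetrahedra, one for each Farey edge separating $r_-$ from $r_+$.
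- **(K3)** (Sullivan; see [EM]) The point $\nu_-$ is uniformly close to the corresponding boundary of the convex core. Hence, if $r_-=r$ is a fixed rational and $\phi(r)^2\to4$, then $\nu_-\to r$.
- **(K4)** For acylindrical $T$, the quasiconformal deformation space is a graph $QC(T)=\{\nu_+=\sigma(\nu_-)\}$ with exactly one Fuchsian point $c_T$. The skinning map $\sigma$ has relatively compact image (Thurston; see [Mo, BBCM]). For rational $r$, the set $\{r_-=r\}\subset QC(T)$ is an arc parametrized by the bending angle in $(0,\pi)$. It runs from $c_T$ to the group in which $r$ is pinched [BO]. We call it the *ray* of slope $r$.

**Lemma 6.4.** *(i) Suppose one of $r_\pm$ is $0$ or $\infty$. Then $\operatorname{Re}s$ is positive, zero or negative according as the other lies in $I_+$, $\{0,\infty\}$ or $I_-$.*

*(ii) For one of the two orientation conventions, which we adopt, the following holds. If $r_-\in\overline{I_-}$ and $r_+\in\overline{I_+}$, then each of $x,\bar y$ is, up to sign, in the open first quadrant or in $(2,\infty)$.*

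**Proof.** (i) Say $r_-=\infty$. The symmetry $(w,w',s)\mapsto(\bar w,\bar w',-\bar s)$ negates slopes. If $\operatorname{Re}s=0$, it fixes the group, so $r_+=0$. Conversely, if $r_+=0$, then $s^2$ is real. Since the group is not Fuchsian, $s$ is imaginary.

By (K1), the sign of $\operatorname{Re}s$ is therefore constant for $r_+\in I_+$. At the Fuchsian end of the arc $r_+=1$, slope 1 is shorter than slope $-1$, so $s>0$. The case of $I_-$ is symmetric.

(ii) First let $r_\pm\in I_\pm$ be irrational. Put $k_\pm=\lfloor r_\pm\rfloor$ and $\rho_k=\phi(k+1)/\phi(k)$. The Markoff relations give
$$x=\rho_k+\rho_{k-1}^{-1},\qquad \rho_k/\rho_{k-1}=1+x^2/\phi(k)^2.$$
The tetrahedron of a Farey edge $(r,r')$ has shape $1+\phi(r)^2/\phi(r')^2$ at its edges of slope $r$. Choose the orientation so that this lies in the upper half-plane when $r$ is on the same side of the line $r_-r_+$ as $\infty$.

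By (K2), the numbers $\rho_{k_-}^{-2}$, $\rho_{k_+}^2$ and $\rho_k/\rho_{k-1}$, for $k_-<k\le k_+$, lie in the upper half-plane. The arguments of the last ratios add up to less than $\pi$, because each occurs twice in the angle sum at the edge of slope $\infty$.

Choose signs so that $\arg\rho_{k_-}\in(-\pi/2,0)$. Then $\arg\rho_k$ increases with $k$ and ends in $(0,\pi/2)$. Let $k$ be the first index at which it is non-negative. Then $x=\rho_k+\rho_{k-1}^{-1}$ lies in the open first quadrant. The same argument around slope 0 applies to $\bar y$.

By (K1) and continuity, $\operatorname{Im}x^2\ge0\ge\operatorname{Im}y^2$ in general. For $r_\pm\in I_\pm$ the inequalities are strict, by the open mapping theorem. Otherwise one of $x^2,y^2$ exceeds 4. The other cannot be negative, since all labels would then be real and the group Fuchsian. It cannot lie in $[0,4]$, since the curve is loxodromic. $\Box$

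Attach to the tree of $T$ an extra leaf $o$ at its top vertex $t$, representing the outside of $T$. By symmetry take $t$ horizontal, so that $x_t=x$, $x_o=\bar y$ and $s_{to}=-s$. Call a labelling of $T$ *good* if it is a weak solution on this tree, with (4) dropped at $o$. Labels are defined at every faithful representation of the group of $T$, by Lemma 2.2.

By (K3) and (K4), the rays of slopes $0$ and $\infty$, together with $c_T$, form a cross-cut of the disk $QC(T)\cong\mathbb D$. Let $Q(T)$ be the cross-cut together with the side adjacent to $I_-$. That side contains the ray of slope $-1$. Hence $Q(T)\setminus\{c_T\}$ is exactly the set where $r_-\in\overline{I_-}$.

**Proposition 6.5.** *Every point of $Q(T)$ is good. At $c_T$ we have $s>0$, and at all other points $r_+\in I_+$.*

**Proof.** Let $\mathcal G$ be the set of good points of $Q(T)\setminus\{c_T\}$ with $r_+\in I_+$. We show that $\mathcal G$ is non-empty, open and closed.

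*Non-empty.* Give $o$ an even weight $k$. The resulting link has fewer than $m$ leaves, so its holonomy is positive. These links are Dehn fillings of the manifold obtained by pinching slope 0 in $T$ and gluing the two thrice-punctured spheres together. Letting $k\to\infty$, we see that the pinched group or its conjugate is good.

At this group $x_o=2$, so $s^2=-4/x^2$. The vertex $t$ is not short, since slope $\infty$ is loxodromic. It is not imaginary, since a real surface group has no accidental parabolic. It is not long, since $s$ would be imaginary, contrary to Lemma 4.2(ii). So $t$ is interior, and by that lemma every vertex except $o$ is interior.

Nearby points of the ray are therefore good, with $o$ long. They have $\operatorname{Re}s>0$, so their other bending slope lies in $I_+$ by Lemma 6.4(i). Since $\operatorname{Im}x^2>0$, Lemma 6.4(ii) shows that they lie in $QC(T)$ and not in its conjugate. So they belong to $\mathcal G$.

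*Open.* At a point of $\mathcal G$, Lemmas 6.4(ii) and 4.2(ii) show that $t,o$ are interior or long and all other vertices are interior. In particular, every $q$ lies in $(0,\pi)$. Nearby points of $Q(T)$ still have $r_+\in I_+$, so $t,o$ remain interior or long. The other conditions persist by continuity.

*Closed.* A non-Fuchsian limit of points of $\mathcal G$ is good and has $r_+\in\overline{I_+}$. If $r_+\in\{0,\infty\}$, then $t$ or $o$ is long, so $\operatorname{Re}s>0$ by Lemmas 6.4(ii) and 4.2(ii). But $r_-\in\overline{I_-}$, so Lemma 6.4(i) gives $\operatorname{Re}s\le0$. Hence $r_+\in I_+$.

Since $Q(T)\setminus\{c_T\}$ is connected, it equals $\mathcal G$. Finally, $c_T$ is a limit of good points and has $t$ long, so $s>0$ there. $\Box$

**Proof of Theorem 6.1.** Seen from $T'$, the two ends of $S$ are exchanged, and $s$ and all slopes change sign. The convention of Lemma 6.4(ii) is unchanged. Write
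$$QC(T')=\{f=0\},\qquad f=\nu_--\sigma'(\nu_+).$$
Let $F_+$ be the half-disk of Fuchsian groups with $s>0$; it is adjacent to $I_+$. For $r\in\{0,\infty\}$ put
$$\mathcal W_r=F_+\cup\{r_-=r,\ r_+\in I_+\}.$$
By Proposition 6.5 for $T'$, the function $f$ has no zero on $\mathcal W_0\cup\mathcal W_\infty$. By the same proposition for $T$, the cross-cut lies in this union.

Choose a branch of $\arg f$ on $F_+$. By (K1), each slice of $\mathcal W_r$ with fixed $\phi(r)$ is simply connected and meets $F_+$ in a half-line. So the branch extends over each slice. The extension is continuous on $\mathcal W_r$, by the openness in (K1).

Since $\sigma'$ has relatively compact image, $\operatorname{Re}(f/\nu_-)>0$ whenever $\nu_-$ is close to $\partial\mathbb D$. Consider the connected part of $\mathcal W_r$ where $\phi(r)^2$ is close to 4. By (K3), $\arg f$ stays there within $\pi/2$ of a fixed argument $\theta_r$ of the point $r\in\partial\mathbb D$. Following a path in $F_+$ close to $I_+$, we see that $\theta_0-\theta_\infty$ is the change of argument from $\infty$ to $0$ along $I_+$.

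Suppose that $f$ has no zero on the simply connected set $Q(T)$. Then the branch on the cross-cut extends over $Q(T)$. Following a path in $Q(T)$ close to $I_-$, we see that $\theta_0-\theta_\infty$ is also the change of argument along $I_-$. These two changes differ by $2\pi$, a contradiction.

So $f$ vanishes at a point of $Q(T)$ off the cross-cut. A common point of $QC(T)$ and $QC(T')$ solves Thurston's gluing problem, and gives the complete hyperbolic structure on $S^3\setminus L$ [Mo]. At this point $r_\pm\in I_\pm$, so it lies in both $Q(T)$ and $Q(T')$, and both sides are good.

If $S$ corresponds to an edge of $\Gamma$, the two sides together form a weak solution. If $S$ splits a vertex, add the two equations (4) there, using $\tau_{to}+\tau_{t'o'}=\pi i$. Again we obtain a weak solution. By Lemma 4.2 and Theorem 4.4, it is the positive solution. $\Box$

We finish with a knot and a link.

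**Example 6.6.** The pretzel knot $P(3,3,3)$ has three equal branches. By uniqueness they carry the same labels. With $w'=\theta$ on a branch, the rules give
$$b=\frac{\theta}{1-\theta},\qquad w=-\frac{\theta^3}{(1-\theta)^2}.$$
At the central vertex $w=1-3b+3b^2$, that is,
$$\theta^3+7\theta^2-5\theta+1=0.$$
Theorem 6.1 selects the root in the upper half-plane, $\theta\approx0.3345+0.136\,i$. The volume is
$$6\mathcal B(\theta)+4\mathcal B\!\left(\frac{\theta}{1-2\theta}\right)+2\mathcal B\!\left(-\frac1\theta\right)+2\mathcal B\!\left(\frac{2\theta-1}{\theta^2}\right)\approx7.94.$$

**Example 6.7.** The link with Conway symbol $(2,2)(2,2)$ has two adjacent vertices of weight 0, each carrying two leaves of weight 2. At the positive solution, $x_v=\sqrt3+i$ at both central vertices, and $b=1/2$ on the edge between them. Ten tetrahedra are regular and the others have volume zero. So the volume is $10\,\mathcal B(e^{\pi i/3})\approx10.149$.
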